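\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Eb{\mathbb{E}}
\newcommand\bN{\mathbf{N}}
\newcommand\Heis{\mathrm{Heis}(\Z)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Martin boundaries and nilpotent parabolic subgroups]{Martin boundaries of relatively hyperbolic groups with virtually nilpotent parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random walks with a superexponential moment on relatively hyperbolic groups. For arbitrary parabolic subgroups, we express the minimal Martin boundary in terms of first return walks. When these subgroups are virtually nilpotent, it is obtained by replacing each parabolic point with a sphere, and it is the whole Martin boundary only when they are virtually abelian. In step two, we characterize the directions along which Martin kernels converge. For Heisenberg parabolic subgroups, and so for nonuniform lattices in $PU(2,1)$, we determine the entire Martin compactification. We deduce that two Cayley graphs of the same group can have non-homeomorphic Martin boundaries.
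\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Random walks on relatively hyperbolic groups}
Let $\Gamma$ be a finitely generated group with identity $o$ and word length $|g|=d(o,g)$. Let $\mu$ be a probability measure whose support generates $\Gamma$ as a semigroup. The Green function and the Martin kernels are
$$G(x,y)=\sum_{n\geq0}\mu^{*n}(x^{-1}y),\qquad K_y(x)=\frac{G(x,y)}{G(o,y)}.$$
The pointwise limits $K_\xi$ of $K_y$, as $y$ tends to infinity, form the Martin boundary $\partial_\mu\Gamma$. We write $\overline\Gamma_\mu=\Gamma\cup\partial_\mu\Gamma$. A point $\xi$ is \emph{minimal} if $K_\xi$ is an extremal positive harmonic function.

Ney and Spitzer \cite{NS} proved that a noncentered finitely supported walk on $\Z^k$ has a sphere as Martin boundary. Ancona \cite{Anc} obtained the Gromov boundary for finitely supported walks on hyperbolic groups. Gou\"ezel \cite{Gou} extended this to measures with a \emph{superexponential moment}, meaning that $\sum_g\mu(g)C^{|g|}<\infty$ for all $C$, and he showed that an exponential moment is not enough.

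For relatively hyperbolic groups, Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY} constructed a map $F$ from $\overline\Gamma_\mu$ onto the Bowditch compactification, with a single point above each conical point. It remains to understand $F^{-1}(\alpha)$ for $\alpha$ parabolic. After work of Woess \cite{Wo86} and Dussaule \cite{Dus} on free products, Dussaule, Gekhtman, Gerasimov and Potyagailo \cite{DGGP} did this for finitely supported $\mu$ and virtually abelian parabolic subgroups. In that case $F^{-1}(\alpha)$ is a sphere of minimal points, and the compactification, which they call a $Z$-boundary, does not depend on $\mu$. Dussaule and Gekhtman \cite{DG} extended this to the $r$-Martin boundaries of symmetric walks, that is, to the Martin boundaries of $r\mu$.

Cusp groups in pinched negative curvature are in general only virtually nilpotent. On a nilpotent group, Margulis \cite{Mar} identified the minimal harmonic functions. However, as pointed out in \cite{DG}, it was not known whether the $r$-Martin boundary has other points. In this paper we go beyond the virtually abelian case, and we show that the picture changes.

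\medskip
\emph{Throughout, $\Gamma$ is nonelementary relatively hyperbolic and $\mu$ has a superexponential moment.} Fix a parabolic point $\alpha$ and a finite index subgroup $Q$ of its stabilizer. Let $\pi:\Gamma\to Q$ be a $Q$-equivariant closest point projection. For $a\in Q$, let $p(a)$ be the probability that the walk started at $o$ returns to $Q$ and that its first return is at $a$. Our first result makes no assumption on $Q$.

\begin{theorem}\label{general}
The closure of $Q$ in $\overline\Gamma_\mu$ is the Martin compactification of $(Q,p)$. The minimal points of $F^{-1}(\alpha)$ are exactly the minimal points of this compactification. A sequence $(y_n)$ in $\Gamma$ converges to one of them if and only if $(\pi y_n)$ converges to it.
\end{theorem}

That minimal points of $F^{-1}(\alpha)$ lie in the closure of the stabilizer was shown in \cite[Theorem~1.5]{GGPY}. Points above conical points are minimal, so Theorem~\ref{general} accounts for the whole minimal boundary.

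Suppose now that the stabilizer of $\alpha$ is virtually nilpotent, and take $Q=N$ torsion-free nilpotent. Let $a\mapsto\bar a$ be the natural map from $N$ to $V=(N/[N,N])\otimes\R\simeq\R^k$. Set
\begin{equation}\label{defD}
\Lambda(u)=\sum_{a\in N}p(a)e^{u\cdot\bar a},\qquad D=\{u\in\R^k:\Lambda(u)\leq1\}.
\end{equation}

\begin{theorem}\label{nilpotent}
The set $D$ is a smooth strictly convex body. Each $\xi\in F^{-1}(\alpha)$ is determined by a probability measure $\nu_\xi$ on $\partial D$ such that
$$K_\xi(a)=\int e^{u\cdot\bar a}\,d\nu_\xi(u),\qquad a\in N.$$
The minimal points are the points $\xi_u$ given by the Dirac masses at $u\in\partial D$. They all occur, and they form a sphere of dimension $k-1$. There are non-minimal points in $F^{-1}(\alpha)$ if and only if $N$ is not abelian.

Consequently, if all parabolic subgroups are virtually nilpotent, then $\partial_\mu\Gamma$ is minimal if and only if they are all virtually abelian. In that case it is a $Z$-boundary.
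\end{theorem}

Next assume that $N$ has step at most two, as it does for every nonuniform lattice in a rank one simple Lie group. Its Malcev completion $\bN$ has dilations $\delta_t$. The support function of $D$ defines a sub-Finsler length on $\bN$, and we let $\ell(g)$ be the resulting distance from $o$ to $g$ (see Section~\ref{steptwo}). A sequence $(a_n)$ in $N$ has \emph{direction} $g\in\bN\setminus\{o\}$ if $\delta_{1/t_n}a_n\to g$ for some $t_n\to\infty$.

\begin{theorem}\label{twostep}
Let $N$ have step at most two. The sequences $(y_n)$ for which $(\pi y_n)$ has direction $g$ all converge in $\overline\Gamma_\mu$ if and only if there is $u\in\R^k$ such that
\begin{equation}\label{diff}
\ell(w^{-1}g)=\ell(g)-u\cdot\bar w+o(\ell(w))\quad\text{as }w\to o\text{ in }\bN.
\end{equation}
Their limit is then $\xi_u$. Condition \eqref{diff} holds for almost every $g$.
\end{theorem}

When $\bN$ is the three-dimensional Heisenberg group, we can treat all sequences. For $a\in N$ with $\bar a\neq0$, let $U(a)\in\partial D$ be the initial momentum of the sub-Finsler geodesic from $o$ to $a$. An elementary construction of $U$ is given in Section~\ref{heis}. For $b\in N$, let $H^*(b,y)$ be the total probability of the paths from $b$ to $y$ whose only point in $N$ is the first one. Define probability measures $m$ and $\Theta(y)$ on the curve $\partial D$, with arclength $ds$, by
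$$dm\propto\frac{ds}{|\nabla\Lambda|},\qquad d\Theta(y)(u)\propto\Big(\sum_{b\in N}H^*(b,y)e^{-u\cdot\bar b}\Big)dm(u).$$

\begin{theorem}\label{heisenberg}
Let $N$ be a lattice in the three-dimensional Heisenberg group. A sequence $(y_n)$ converges to $\xi\in F^{-1}(\alpha)$ if and only if $a_n=\pi y_n$ tends to infinity and one of the following holds.
\begin{enumerate}
\item $|\bar a_n|\to\infty$, $U(a_n)$ converges to some $u$, and $\xi=\xi_u$.
\item $(\bar a_n)$ is bounded and $\Theta(y_n)$ converges weakly to $\nu_\xi$. In this case $\xi$ is not minimal.
\end{enumerate}
The fiber $F^{-1}(\alpha)$ is homeomorphic to the weak closure of $\Theta(\Gamma)$.
\end{theorem}

This determines the Martin compactification of every nonuniform lattice in $PU(2,1)$. The answer involves $\mu$, and one might hope for a description of its homeomorphism type that does not, as in \cite{DGGP}. For groups with Heisenberg parabolic subgroups, there is none in general. Let $\Heis$ be the discrete Heisenberg group.

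\begin{theorem}\label{dependence}
The group $\Heis*\Z$ has two finite symmetric generating sets whose simple random walks have non-homeomorphic Martin boundaries. One boundary has isolated points and the other has none.
\end{theorem}

The proofs also apply to nilpotent groups themselves.

\begin{corollary}\label{cornil}
Let $\lambda$ be a finitely supported probability measure generating an infinite torsion-free nilpotent group $N$ as a semigroup. Let $r>0$ be smaller than the inverse of its spectral radius. The $r$-Martin boundary is minimal if and only if $N$ is abelian. For $N=\Heis$, it is homeomorphic to the compactification of $\Z^2$ by the circle of directions. For the standard simple random walk on $\Heis$, the $r$-Martin compactifications with $0<r<1$ are pairwise distinct.
\end{corollary}

Here distinct means that the convergent sequences are not the same. So this walk is not stable in the sense of Picardello and Woess \cite{PW,DG}. For the sub-Laplacian on the continuous Heisenberg group, non-minimal points were found by Hueber and M\"uller \cite{HM} from explicit formulas. We do not determine all the non-minimal points for other nonabelian $N$, and we have no analogue of Theorem~\ref{twostep} in higher step.

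\medskip
Like \cite{DGGP}, we combine the inequalities of \cite{GGPY} with a first return walk. That paper returns to a thick neighborhood of $Q$ in order to gain exponential moments. We return to $Q$ itself and prove that $p(a)$ is exponentially smaller than $G(o,a)$. Such an estimate is known as a mass gap in Ornstein--Zernike theory \cite{CI}.

Non-minimal points come from the fact that the words representing a central element are permuted by cyclic rotation. In step two, we compare the Green distance with $\ell$, following Pansu \cite{Pan83}, and we show that nearly optimal paths turn by a summable amount from one dyadic scale to the next. This last step is related to the corner cutting of Hakavuori and Le Donne \cite{HLD}.

\subsection{Organization of the paper}
Sections~\ref{prelim} and~\ref{relhyp} collect what we need on random walks and on relatively hyperbolic groups. Section~\ref{nil} deals with nilpotent groups and does not use Section~\ref{relhyp}. Theorems~\ref{general} to~\ref{heisenberg} are proved in Section~\ref{conv}. Theorem~\ref{dependence} and Corollary~\ref{cornil} are proved in Section~\ref{dep}. The letter $C$ denotes constants that may change from line to line.

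\section{Martin boundaries of random walks}\label{prelim}

Let $p$ be a measure of mass at most $1$ on a finitely generated group. Assume that its support generates the group as a semigroup and that its Green function $G$ is finite. The weight of a path $X_0,\dots,X_T$ is $\prod_ip(X_{i-1}^{-1}X_i)$, so that $G(x,y)$ is the total weight of the paths from $x$ to $y$. The probability of ever reaching $g$ from $o$ is $e^{-\rho(g)}$, where
$$\rho(g)=-\log\big(G(o,g)/G(o,o)\big)$$
is the Green distance. It is subadditive, which means that
\begin{equation}\label{super}
G(x,z)G(z,y)\leq G(o,o)G(x,y).
\end{equation}
In particular $\rho(g)\leq C|g|$.

Normalizing the weights of the paths from $x$ to $y$ gives a probability measure $\Pb_{x,y}$, called the \emph{bridge}. It is Markov: after a stopping time at which the path is at $z$, the rest has law $\Pb_{z,y}$. The expected number of visits to any point is at most $G(o,o)$, and
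\begin{equation}\label{visit}
\Pb_{x,y}(\text{visit }z)=\frac{G(x,z)G(z,y)}{G(o,o)G(x,y)}.
\end{equation}
The conditional probability of a step from $z$ to $zg$ is
\begin{equation}\label{step}
p(g)\frac{G(zg,y)}{G(z,y)}\leq p(g)e^{\rho(g)}.
\end{equation}
If the right-hand side is summable, dominated convergence shows that $K_\xi$ is harmonic for every boundary point $\xi$. This applies to $\mu$.

We use the Martin representation theorem \cite{Dyn}, \cite[\S24]{Wo}. Every minimal harmonic function equal to $1$ at $o$ is some $K_\xi$. Every positive harmonic function is $\int K_\xi\,d\nu(\xi)$ for a unique measure $\nu$ carried by the minimal points.

\section{Relatively hyperbolic groups}\label{relhyp}

\subsection{Ancona inequalities}
We refer to \cite{Bow,DGGP} for definitions. The group $\Gamma$ acts as a convergence group on its Bowditch compactification $\overline\Gamma_B$, and each boundary point is conical or bounded parabolic.

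Since $\Gamma$ is nonamenable, the theorem of Kesten and Day shows that convolution by $(\mathbf 1_o+\mu)/2$ has norm less than $1$ on $\ell^2(\Gamma)$. This remains true after multiplying the measure by $e^{\epsilon|g|}$ with $\epsilon$ small. The Green function of $(\mathbf 1_o+\mu)/2$ is $2G$. Hence
\begin{equation}\label{decay}
G(o,g)\leq Ce^{-\epsilon|g|},\qquad\sum_{g\in\Gamma}G(o,g)G(g,o)<\infty.
\end{equation}

\begin{theorem}[{\cite[Theorems~1.1 and~1.3]{GGPY}}]\label{ggpy}
The identity of $\Gamma$ extends to a continuous equivariant surjection $F:\overline\Gamma_\mu\to\overline\Gamma_B$, and each conical point has one preimage. If $Y_1,Y_2\subset\overline\Gamma_B$ are closed and disjoint, there is $A$ such that
$$G(x,y)\leq A\,G(x,o)G(o,y)\qquad(x\in Y_1\cap\Gamma,\ y\in Y_2\cap\Gamma).$$
\end{theorem}

In \cite{GGPY} the inequality is stated under a lower bound on the Floyd distance between $x$ and $y$. Such a bound holds here, because a Floyd compactification with exponential rescaling maps continuously onto $\overline\Gamma_B$ \cite{Ger}. For the same reason, Karlsson's lemma \cite{Kar} shows that word geodesics from $Y_1$ to $Y_2$ meet a fixed ball around $o$.

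The next lemma is known, at least for finite support \cite{GGPY,DGGP}. We include the short proof.

\begin{lemma}\label{conical}
If $F(\xi)$ is conical, then $\xi$ is minimal.
\end{lemma}

\begin{proof}
There is a sequence $g_n\to F(\xi)$ such that $g_n^{-1}$ and $g_n^{-1}F(\xi)$ have distinct limits. Theorem~\ref{ggpy}, translated by $g_n$, gives $G(o,g_n)K_\xi(g_n)\geq1/A$ for large $n$. If $\zeta\neq\xi$, then $F(\zeta)\neq F(\xi)$, and the same theorem shows that $K_\zeta(g_n)$ is bounded. So $G(o,g_n)K_\zeta(g_n)$ tends to $0$, and it is at most $G(o,o)$ by \eqref{super}. By dominated convergence, the measure representing $K_\xi$ has an atom at $\xi$. This measure is carried by minimal points.
\end{proof}

\subsection{Projections to parabolic subgroups}
The subgroup $Q$ is finitely generated and undistorted \cite{Osin}. By \cite[\S2]{Sis}, there is $C_0$ such that
\begin{equation}\label{proj}
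d(\pi x,\pi y)\geq C_0\ \Longrightarrow\ d(x,y)\geq d(x,\pi x)+d(\pi x,\pi y)-C_0.
\end{equation}
This is stated there for the full stabilizer. Property (AP1) of \cite{Sis} shows that the projections to the stabilizer and to $Q$ are a bounded distance apart.

\begin{lemma}\label{ancona}
A sequence $(y_n)$ converges to $\alpha$ in $\overline\Gamma_B$ if and only if $|\pi y_n|\to\infty$. After increasing $C_0$, there is $A$ such that
$$G(x,y)\leq A\,G(x,\pi x)G(\pi x,y),\qquad G(x,y)\leq A\,G(x,\pi y)G(\pi y,y)$$
whenever $d(\pi x,\pi y)\geq C_0$. The first inequality also holds for all $y\in Q$, and the second for all $x\in Q$.
\end{lemma}

\begin{proof}
The group $Q$ acts properly and cocompactly on $\overline\Gamma_B\setminus\{\alpha\}$ \cite{Bow}. Let $Y$ be a compact subset whose translates cover this space. Suppose that $\pi y=o$ and $y\in aY$ with $a\in Q$. If $|a|$ is large, then $a^{-1}$ is close to $\alpha$ while $a^{-1}y\in Y$. So a geodesic from $o$ to $y$ passes within bounded distance of $a$. Every point $z$ of this geodesic satisfies $|z|=d(z,Q)$, so $|a|$ is bounded.

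Thus the closure $Y_1$ of $\pi^{-1}(o)$ does not contain $\alpha$. The sets $aY_1$ shrink to $\alpha$ as $a\to\infty$ in $Q$, which proves the first claim. For large $C_0$, the closure of $\{y:|\pi y|\geq C_0\}$ is disjoint from $Y_1$. Theorem~\ref{ggpy} and equivariance then give the two inequalities. In the remaining cases they follow from \eqref{super}.
\end{proof}

\section{Martin boundaries of nilpotent groups}\label{nil}

In this section $N$ is an infinite, finitely generated, torsion-free nilpotent group. We consider a measure $p$ whose support generates $N$ as a semigroup and which satisfies
\begin{equation}\label{gap}
p(N)<1,\qquad p(a)e^{\rho(a)}\leq Ce^{-\epsilon|a|}
\end{equation}
for some $\epsilon>0$. The second condition is automatic for finite support. Here $G$, $K$ and $\rho$ refer to $p$. We use the polynomial growth of $N$ without further mention.

\subsection{Harmonic functions and central sequences}
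By \eqref{gap}, $\sum_ap(a)e^{\epsilon'|a|}\leq1$ for some $\epsilon'>0$. Hence $C^{-1}|a|\leq\rho(a)\leq C|a|$.

Define $\Lambda$ and $D$ by \eqref{defD}. The set $D$ is closed and convex, and it contains a neighborhood of $0$. For $u\in D$ the function $e^{u\cdot\bar a}$ is superharmonic, so $u\cdot\bar a\leq\rho(a)$. Therefore $D$ is compact, and its support function satisfies
\begin{equation}\label{norm}
\|v\|:=\max_{u\in D}u\cdot v,\qquad\|\bar a\|\leq\rho(a).
\end{equation}
This norm need not be symmetric. We keep the notation $|v|$ for a Euclidean norm on $V$.

By \eqref{gap} and \eqref{norm}, $\Lambda$ is analytic near $D$. Its Hessian is positive definite and $\Lambda(0)<1$. So $\partial D=\{\Lambda=1\}$, the gradient $\nabla\Lambda$ does not vanish on $\partial D$, and the Gauss map is a diffeomorphism from $\partial D$ to the unit sphere. For $v\neq0$, let $\varphi(v)$ be the point of $\partial D$ with outer normal $v/|v|$. Strong convexity of $\Lambda$ on $D$ gives
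\begin{equation}\label{convex}
\|v\|-u\cdot v\geq C^{-1}|v|\,|u-\varphi(v)|^2\qquad(u\in\partial D).
\end{equation}
Applying this with $u=\varphi(v+v')$ yields
\begin{equation}\label{smooth}
\|v+v'\|\leq\|v\|+\varphi(v)\cdot v'+C|v'|^2/|v|.
\end{equation}
For $u\in\partial D$, the measure $p_u(a)=p(a)e^{u\cdot\bar a}$ is a probability measure. Its mean in $V$ is $\nabla\Lambda(u)$, and it has exponential tails uniformly in $u$.

Margulis's theorem \cite{Mar}, \cite[\S25]{Wo} says that, for any finite measure generating a nilpotent group as a semigroup, the normalized minimal harmonic functions are the harmonic positive characters. Here these are the functions $e^{u\cdot\bar a}$ with $u\in\partial D$. We denote the corresponding boundary points by $\xi_u$. Every $K_\xi$ is harmonic by \eqref{gap}, so
$$K_\xi(a)=\int_{\partial D}e^{u\cdot\bar a}\,d\nu_\xi(u)$$
for a unique probability measure $\nu_\xi$. By compactness, $\xi\mapsto\nu_\xi$ is a homeomorphism onto its image.

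\begin{proposition}\label{nonminimal}
Let $c_n\in[N,N]$ be central elements converging to a boundary point $\xi$. Then $\int\nabla\Lambda\,d\nu_\xi=0$, and $\xi$ is not minimal. Such a sequence exists if $N$ is not abelian.
\end{proposition}

\begin{proof}
Let $c\neq o$ be central, and let $a_1,\dots,a_T$ be the increments of the bridge from $o$ to $c$. A cyclic rotation of this word has the same weight, and its product is a conjugate of $c$, hence is $c$. So the law of the word is invariant under rotation. If $\bar c=0$, we get
$$\sum_ap(a)K_c(a)\,\bar a=\Eb[\bar a_1]=\Eb\Big[\frac1T\sum_{i=1}^T\bar a_i\Big]=0.$$
By \eqref{step} and \eqref{gap} we may pass to the limit, which gives $\int\nabla\Lambda\,d\nu_\xi=0$. Since $\nabla\Lambda\neq0$ on $\partial D$, the measure $\nu_\xi$ is not a Dirac mass. If $N$ is not abelian, the last nontrivial term of its lower central series is infinite, central and contained in $[N,N]$.
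\end{proof}

The next two lemmas provide nearly optimal paths.

\begin{lemma}\label{straight}
For each $v$ in the lattice $\bar N\subset V$, there is $a\in N$ with $\bar a=v$, $|a|\leq C|v|$ and $\rho(a)\leq\|v\|+C\sqrt{|v|}$.
\end{lemma}

\begin{proof}
Let $v\neq0$ and $u=\varphi(v)$. Run the $p_u$-walk for $q=\lceil|v|/|\nabla\Lambda(u)|\rceil$ steps. With probability at least $1/2$, its position $a$ satisfies $|a|\leq C|v|$ and $|\bar a-v|\leq C\sqrt{|v|}$. There are polynomially many such points, so one of them has $p_u^{*q}(a)\geq(2+|v|)^{-C}$. Then $\rho(a)\leq u\cdot\bar a+C\log(2+|v|)$. Multiply $a$ by a word of length at most $C\sqrt{|v|}$ to obtain $\bar a=v$.
\end{proof}

\begin{lemma}\label{split}
There is $r_*\geq2$ such that, for $r_*\leq r\leq|y|$, one can write $y=xx'$ with $r\leq|x|\leq2r$ and $\rho(x)+\rho(x')\leq\rho(y)+C\log r$.
\end{lemma}

\begin{proof}
By \eqref{step} and \eqref{gap}, the expected number of steps longer than $r$ that the bridge $\Pb_{o,y}$ makes from the ball of radius $r$ is at most $1/2$, if $r$ is large. So the bridge visits $\{r\leq|x|\leq2r\}$ with probability at least $1/2$. Some point of this set is visited with probability at least $r^{-C}$. Now use \eqref{visit}.
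\end{proof}

\subsection{Groups of step two}\label{steptwo}
Assume that $N$ has step at most two. We write $\bN=V\oplus W$, with $W=[V,V]$ and
$$(v,z)(v',z')=\big(v+v',z+z'+\tfrac12[v,v']\big),\qquad\delta_t(v,z)=(tv,t^2z).$$
Let $\ell(g)$ be the minimum of $\int\|\dot\gamma\|$ over the Lipschitz curves $\gamma:[0,1]\to V$ such that $\gamma(0)=0$ and $(\gamma(1),\frac12\int[\gamma,\dot\gamma])=g$. The function $\ell$ is continuous, subadditive and homogeneous for $\delta_t$. It is comparable to $|v|+|z|^{1/2}$, and on $N$ it is comparable to the word length.

The following is a version of Pansu's theorem \cite{Pan83} for the Green distance. See \cite{BLD} for rates in the case of word metrics.

\begin{lemma}\label{shape}
For $y\in N$, we have $|\rho(y)-\ell(y)|\leq C|y|^{3/4}$.
\end{lemma}

\begin{proof}
We may assume that $r=\sqrt{|y|}$ is large. Consider a product of $M\leq Cr$ elements $(v_i,z_i)$ of length at most $Cr$, and put $s_i=v_1+\dots+v_i$. Its $W$-coordinate is $\sum z_i+\frac12\sum[s_{i-1},s_i]$. So if two such products have the same $s_M$, and their $s_i$ differ by $O(1)$, they differ by an element of $W$ of length $O(r^{3/2})$.

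Apply Lemma~\ref{split} repeatedly. Each step lowers $\rho$ of the remaining factor by at least $r/C$. We obtain $y=x_1\cdots x_M$ with $M\leq Cr$, $|x_i|\leq2r$ and
$$\sum\|\bar x_i\|\leq\sum\rho(x_i)\leq\rho(y)+Cr\log r.$$
Comparing $y$ with $\prod(\bar x_i,0)$ gives $\ell(y)\leq\rho(y)+Cr^{3/2}$.

Conversely, cut a minimizing curve for $y$ into at most $Cr$ pieces of length at most $r$. Move the division points to nearest points of $\bar N$, and apply Lemma~\ref{straight} to the increments. The product $y'$ of the resulting elements satisfies $\rho(y')\leq\ell(y)+Cr^{3/2}$. It differs from $y$ by an element of length $O(r^{3/2})$.
\end{proof}

The next proof uses the oscillating variations that underlie the Goh condition in control theory.

\begin{lemma}\label{goh}
For $g\neq o$ and $c\in W$, we have $\ell(gc)\leq\ell(g)+C\ell(c)^2/\ell(g)$.
\end{lemma}

\begin{proof}
By homogeneity, assume $\ell(g)=1$. By subadditivity, assume that $\ell(c)$ is small. Then $c$ is a sum of $\dim W$ terms $t[e,e']$, where $e,e'$ belong to a fixed basis of $V$ and $0\leq t\leq C\ell(c)^2$. It suffices to treat one such term.

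Let $\gamma$ be a minimizer for $g$ with $\|\dot\gamma\|=1$ almost everywhere. Consider $f(s)=\sum_{j=1}^{2k+1}\beta_j(e^{2\pi ijs}-1)$ with complex coefficients. The conditions
$$\int_0^1\dot f\,\gamma=0,\qquad\int_0^1\dot f\,\varphi(\dot\gamma)=0$$
are $2k$ complex linear equations. Choose a solution with $\pi\sum j|\beta_j|^2=t$, and put $\psi=(\mathrm{Re}f)e+(\mathrm{Im}f)e'$. The curve $\psi$ vanishes at both ends, $\int[\gamma,\dot\psi]=0$, and $\frac12\int[\psi,\dot\psi]=t[e,e']$. So $\gamma+\psi$ represents $g\cdot t[e,e']$. Since $|\dot\psi|\leq C\sqrt t$ and $\int\varphi(\dot\gamma)\cdot\dot\psi=0$, its length is at most $1+Ct$ by \eqref{smooth}.
\end{proof}

\begin{lemma}\label{lip}
Let $1\leq r\leq|y|/2$ and put $\omega(r)=r^{-1/7}+r/|y|$. If $|w|,|w'|\leq r$, then
$$\log K_y(w')-\log K_y(w)\leq\|\bar w'-\bar w\|+Cr\,\omega(r).$$
\end{lemma}

\begin{proof}
We may assume $r\geq r_*$. Put $y'=w'^{-1}y$, and let $a$ be given by Lemma~\ref{straight} for $v=\bar w'-\bar w$. Then $w^{-1}y=acy'$, with $c\in N\cap W$ and $|c|\leq Cr$. The left-hand side is therefore at most $\rho(a)+\rho(cy')-\rho(y')$.

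Write $y'=xx'$ using Lemma~\ref{split} at the scale $s=\min(r^{8/7},|y'|)\geq r$. By Lemmas~\ref{shape} and~\ref{goh},
$$\rho(cy')-\rho(y')\leq\rho(cx)-\rho(x)+C\log s\leq C(r^2/s+s^{3/4})\leq Cr\,\omega(r).\qedhere$$
\end{proof}

We now show that the limit of $K_{y_n}$ controls $K_{y_n}$ at all scales below $|y_n|$.

\begin{proposition}\label{key}
Let $y_n$ converge to a boundary point $\xi$, and let $u\in\supp\nu_\xi$. For every small $\eta>0$ there is $R$ such that, for all large $n$,
$$\log K_{y_n}(w)\geq u\cdot\bar w-C\eta|w|\qquad\text{whenever }R\leq|w|\leq\eta^3|y_n|/2.$$
The constant $C$ depends only on $p$.
\end{proposition}

\begin{proof}
Write $y=y_n$ and $f=\log K_y$. Let $e$ be the unit normal at $u$. Choose $R\geq\eta^{-14}$ large, and $w_1\in N$ with $|w_1|\leq CR$ and $|\bar w_1-Re|\leq C$. The ball of radius $\eta^2/4$ around $u$ has positive $\nu_\xi$-measure. So, if $R$ and then $n$ are large enough,
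\begin{equation}\label{start}
f(w_1)\geq\|\bar w_1\|-\eta^2R.
\end{equation}

Put $w_0=o$ and $r_j=2^jR$. For $j\geq1$, as long as $r_j\leq\eta^2|y|$, apply Lemma~\ref{split} to $w_j^{-1}y$ at the scale $r_j$. This gives $w_{j+1}$ with $r_j\leq d(w_j,w_{j+1})\leq2r_j$. Writing $v_j=\bar w_{j+1}-\bar w_j$, we have
\begin{equation}\label{calib}
f(w_{j+1})-f(w_j)\geq\rho(w_j^{-1}w_{j+1})-C\log r_j\geq\|v_j\|-C\log r_j.
\end{equation}
Moreover $|w_{j+1}|\leq Cr_j$ and $\omega(r_j)\leq2\eta^2$. The first inequality in \eqref{calib} and Lemma~\ref{lip} show that $|v_j|\geq r_j/C$. This also holds for $j=0$.

Apply Lemma~\ref{lip} to $w_{j-1}$ and $w_{j+1}$, and use \eqref{start} and \eqref{calib}. We get
$$\|v_{j-1}\|+\|v_j\|-\|v_{j-1}+v_j\|\leq Cr_j\big(\omega(r_j)+\eta^2\mathbf 1_{j=1}\big).$$
Now use \eqref{convex} for $v_{j-1}$ and for $v_j$, at a point of $\partial D$ realizing $\|v_{j-1}+v_j\|$. This gives
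$$|\varphi(v_j)-\varphi(v_{j-1})|\leq C\big(\sqrt{\omega(r_j)}+\eta\mathbf 1_{j=1}\big).$$
Summing two geometric series, $\sum_j\sqrt{\omega(r_j)}\leq C\eta$. So every $v_j$ makes an angle at most $C\eta$ with $e$. The same then holds for $\bar w_j=v_0+\dots+v_{j-1}$. Therefore
$$|\bar w_j|\geq r_j/C,\qquad|\varphi(\bar w_j)-u|\leq C\eta.$$
Adding \eqref{start} and \eqref{calib} also gives $f(w_j)\geq\|\bar w_j\|-C\eta^2r_j$.

Given $w$ as in the statement, choose $j$ with $|w|/\eta\leq r_j<2|w|/\eta$. Lemma~\ref{lip} and \eqref{smooth} yield
\begin{align*}
f(w)&\geq\|\bar w_j\|-\|\bar w_j-\bar w\|-C\eta^2r_j\\
&\geq\varphi(\bar w_j)\cdot\bar w-C|w|^2/r_j-C\eta^2r_j\ \geq\ u\cdot\bar w-C\eta|w|.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{direction}
If $(y_n)$ has direction $g$ and converges to $\xi$, then every $u\in\supp\nu_\xi$ satisfies
\begin{equation}\label{superdiff}
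\ell(w^{-1}g)\leq\ell(g)-u\cdot\bar w+o(\ell(w))\quad\text{as }w\to o.
\end{equation}
The sequences with direction $g$ all converge if and only if \eqref{diff} holds for some $u$, and their limit is then $\xi_u$.
\end{proposition}

\begin{proof}
Suppose $\delta_{1/t_n}y_n\to g$, and let $w_n\in N$ be at bounded distance from $\delta_{t_n}w$. By Lemma~\ref{shape},
\begin{equation}\label{rescale}
t_n^{-1}\log K_{y_n}(w_n)\longrightarrow\ell(g)-\ell(w^{-1}g).
\end{equation}
So \eqref{superdiff} follows from Proposition~\ref{key}. If \eqref{diff} holds, only one vector satisfies \eqref{superdiff}. Hence every accumulation point of $(y_n)$ is $\xi_u$.

Conversely, suppose that all sequences with direction $g$ converge. Interlacing them shows that they have the same limit $\xi$. Since $(a^{-1}y_n)$ also has direction $g$, the function $K_\xi$ is multiplicative, so $\xi=\xi_u$ for some $u$. Given $\eta>0$, there is then a neighborhood $O$ of $g$ such that
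$$|\log K_y(s)-u\cdot\bar s|\leq\eta$$
for all generators $s$, all large $t$ and all $y\in N\cap\delta_tO$. For small $w$, sum these inequalities along a word geodesic from $o$ to $w_n$, using $K_y(xs)=K_y(x)K_{x^{-1}y}(s)$. With \eqref{rescale}, this gives $|\ell(g)-\ell(w^{-1}g)-u\cdot\bar w|\leq C\eta\,\ell(w)$.
\end{proof}

\subsection{The Heisenberg group}\label{heis}
Now let $V=\R^2$, $W=\R$ and $[v,v']=\det(v,v')$. We recall the solution of the isoperimetric problem in a Minkowski plane \cite{Bus}; see \cite{DM} for its use in this setting. Let $B$ be a convex body containing $0$ in its interior, with support function $h_B$. Every closed Lipschitz curve $\gamma$ of signed area $z$ satisfies
\begin{equation}\label{iso}
\int h_B(\dot\gamma)\geq2\sqrt{|z|\area(B)}.
\end{equation}
Let $J$ be the counterclockwise quarter turn, and let $t>0$. For $B=D$, equality holds for $\gamma=tJ^{-1}u(\cdot)$ when $u(\cdot)$ runs once counterclockwise around $\partial D$, and for $\gamma=tJu(\cdot)$ when it runs clockwise. In both cases $\varphi(\dot\gamma)=u(\cdot)$. Thus $\ell(0,z)=2\sqrt{|z|\area(D)}$, and all arcs of these loops are minimizing. Straight lines are minimizing too.

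Let $x\neq0$ and $z\neq0$. There is a unique cap $\{u\in D:u\cdot x\geq s\}$ whose area $\mathcal A$ and chord length $\mathcal L$ satisfy
$$\mathcal A/\mathcal L^2=|z|/|x|^2.$$
Indeed, as functions of the depth of the cap, $\mathcal A'=\mathcal L$ and $\mathcal L$ is strictly concave. So $\mathcal L^2=\int2\mathcal L\mathcal L'>2\mathcal L'\mathcal A$, and the ratio increases strictly from $0$ to $\infty$. Orient the arc of this cap counterclockwise if $z>0$ and clockwise if $z<0$. Define $U(x,z)$ to be its initial point, and set $U(x,0)=\varphi(x)$.

The map $U$ is continuous on $\{x\neq0\}$ and invariant under dilations. If $x_n/|x_n|\to\theta$ and $|z_n|/|x_n|^2\to\infty$, the caps exhaust $D$ and $U(x_n,z_n)\to\varphi(-\theta)$.

\begin{lemma}\label{unique}
If $g=(x,z)$ with $x\neq0$, and $u\in\partial D$ satisfies \eqref{superdiff}, then $u=U(g)$.
\end{lemma}

\begin{proof}
For $z\neq0$, turn the arc of the cap as above and scale it by $t=|x|/\mathcal L$. After a translation, this is a curve representing $g$, and it is a proper arc of an optimal loop. For $z=0$, take a segment. In both cases the curve can be extended backwards as a minimizer. Its initial velocity $v$, normalized by $\|v\|=1$, satisfies $\varphi(v)=U(g)$.

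Let $w_\tau\in\bN$ be the point at distance $\tau$ before $o$ on this extension. Then $\ell(w_\tau^{-1}g)=\ell(g)+\tau$ and $\bar w_\tau=-\tau v+o(\tau)$. So \eqref{superdiff} gives $u\cdot v\geq1$, which forces $u=\varphi(v)$.
\end{proof}

\begin{proposition}\label{center}
If $c_n\in N$ is central and tends to infinity, then $K_{c_n}(a)\to\int e^{u\cdot\bar a}\,dm(u)$.
\end{proposition}

\begin{proof}
Assume that $c_n=(0,z_n)$ converges to $\xi$, and put $L=\sqrt{|z_n|}$ and $I=2\sqrt{\area(D)}$. By Lemma~\ref{shape}, $\rho(c_n)=(I+o(1))L$. Let $\psi$ be a positively homogeneous function of degree one on $V$, smooth away from $0$, such that $\int\psi(\nabla\Lambda)\,dm=0$. We will prove that
\begin{equation}\label{goal}
\int\psi(\nabla\Lambda)\,d\nu_\xi=0.
\end{equation}
Every smooth function on $\partial D$ is $\psi(\nabla\Lambda)$ for some homogeneous $\psi$. So \eqref{goal} implies $\nu_\xi=m$.

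Fix a small $t>0$ and a large integer $q$. Let $a_1,\dots,a_T$ be the increments of the bridge from $o$ to $c_n$. Group them into $M=\lfloor T/q\rfloor$ blocks of $q$ letters, with products $b_1,\dots,b_M$, and a shorter final block with product $b_{M+1}$. The following three statements hold with probability tending to $1$ as $n\to\infty$.

\smallskip
\emph{(a) The closed polygon with sides $\bar b_j$ has signed area $z_n+o(L^2)$, and $|b_{M+1}|=o(L)$.}
For small $\epsilon'>0$ we have $\sum_ap(a)e^{\epsilon'(1+|a|)}<1$. Since $G(o,c_n)\geq e^{-CL}$, Markov's inequality gives $T+\sum|a_i|\leq CL$. By \eqref{step}, \eqref{gap} and a union bound, $\max|a_i|\leq\sqrt L$. The area differs from $z_n$ by at most $C\sum|b_j|^2\leq CqL^{3/2}$.

\smallskip
\emph{(b) We have $\sum_j\|\bar b_j\|\leq(I+Ct^2)L$.}
Put $s_i=\sum_ap^{*i}(a)e^{(1-t^2)\|\bar a\|}$. By \eqref{norm},
$$\sum_{i\geq0}s_i\leq G(o,o)\sum_ae^{-t^2\rho(a)}<\infty.$$
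So $s_q\leq1/2$ if $q$ is large in terms of $t$. The sum over all words of the weight times $\exp\big((1-t^2)\sum\|\bar b_j\|\big)$ is then at most $2\sum_is_i$. Markov's inequality gives $(1-t^2)\sum\|\bar b_j\|\leq\rho(c_n)+t^2L$.

\smallskip
\emph{(c) We have $|\sum_{j\leq M}\psi(\bar b_j)|\leq Ct\sum_{j\leq M}|\bar b_j|$.}
Since $\partial D$ has positive curvature, $\|\cdot\|\pm t\psi$ is the support function of a convex body. The first variation of its area is the integral of $\pm\psi$ at the unit normal with respect to $ds$. This vanishes by the choice of $\psi$, so the area is $\area(D)+O(t^2)$. By (a) and \eqref{iso},
$$\sum\|\bar b_j\|\pm t\sum\psi(\bar b_j)\geq(I-Ct^2)L.$$
With (b), this gives $|\sum\psi(\bar b_j)|\leq CtL$. It also gives $\sum|\bar b_j|\geq L/C$. The last block is negligible by (a).

\smallskip
As in Proposition~\ref{nonminimal}, the word is invariant in law under rotation. So, given $T\geq q$, the blocks $b_1,\dots,b_M$ have the same law. All expectations below are taken on the event $T\geq q$. By \eqref{step} and \eqref{gap}, the second moment of $M^{-1}\sum_{j\leq M}|\bar b_j|$ is at most $Cq^2$. Hence (c) gives
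$$\limsup_n|\Eb\,\psi(\bar b_1)|=\limsup_n\Big|\Eb\Big[\frac1M\sum_{j\leq M}\psi(\bar b_j)\Big]\Big|\leq Ctq.$$
On the other hand, a word $(a_1,\dots,a_q)$ begins the bridge with probability $K_{c_n}(a_1\cdots a_q)\prod p(a_i)$. This tends to $\int\prod p_u(a_i)\,d\nu_\xi(u)$. Since $\psi$ is Lipschitz, dominated convergence and a variance bound give
$$\lim_n\Eb\,\psi(\bar b_1)=q\int\psi(\nabla\Lambda)\,d\nu_\xi+O(\sqrt q).$$
Letting $q\to\infty$ and then $t\to0$ proves \eqref{goal}.
\end{proof}

Since $c_n$ is central, it follows that for all $w,b\in N$,
\begin{equation}\label{twosided}
\frac{G(w,c_nb)}{G(o,c_n)}=K_{c_n}(b^{-1}w)\longrightarrow\int e^{u\cdot(\bar w-\bar b)}\,dm(u).
\end{equation}
For $x\in\bar N$, let $m_x$ be the probability measure proportional to $e^{-u\cdot x}dm(u)$.

\begin{proposition}\label{heisN}
Let $y_n\to\infty$ in $N$. If $\bar y_n=x$ for all $n$, then $y_n$ converges to the point represented by $m_x$. If $|\bar y_n|\to\infty$ and $U(y_n)\to u_0$, then $y_n\to\xi_{u_0}$. The Martin boundary of $(N,p)$ is homeomorphic to the compactification of $\Z^2$ by the circle of directions.
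\end{proposition}

\begin{proof}
The first claim follows from \eqref{twosided}. For the second, pass to a subsequence that converges to some $\xi$, has a direction $g$, and satisfies $\bar y_n/|\bar y_n|\to\theta$. If $\bar g\neq0$, then $u_0=U(g)$, and we conclude by Proposition~\ref{direction} and Lemma~\ref{unique}.

If $\bar g=0$, then $u_0=\varphi(-\theta)$. Write $y_n=w_nc_n$, with $c_n$ central and $|w_n|\leq C|\bar y_n|=o(|y_n|)$. Then
$$K_{y_n}(w_n)\,K_{c_n}(w_n^{-1})=1.$$
Let $u\in\supp\nu_\xi$. Apply Proposition~\ref{key} to $(y_n)$ and $u$, and also to $(c_n)$ and $u_0$. The latter is allowed because $m$ has full support. We obtain $(u-u_0)\cdot\bar y_n\leq o(|\bar y_n|)$. Thus $u\cdot(-\theta)\geq\|-\theta\|$, and so $u=u_0$.

Every sequence going to infinity has a subsequence of one of these two types. So the boundary consists of the $m_x$, which are pairwise distinct, and of the Dirac masses. If $x\to\infty$ in the direction $\theta$, then $m_x$ concentrates at $\varphi(-\theta)$. This identifies the topology.
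\end{proof}

\section{Convergence of Martin kernels}\label{conv}

\subsection{The first return walk}
We return to $\Gamma$, with $Q$ arbitrary. For $x\in\Gamma$ and $a\in Q$, let $H(x,a)$ be the total weight of the paths of positive length from $x$ to $a$ that have no interior point in $Q$. Thus $H(x,a)=p(x^{-1}a)$ for $x\in Q$. Cutting paths at their visits to $Q$ shows that the support of $p$ generates $Q$ as a semigroup, and that the Green function of $p$ is the restriction of $G$.

\begin{proposition}\label{hit}
There are $C,\epsilon>0$ such that, for $0\leq t\leq d(\pi x,\pi y)$,
$$0\leq1-\sum_{a\in Q,\ d(\pi x,a)<t}H(x,a)\frac{G(a,y)}{G(x,y)}\leq Ce^{-\epsilon t}.$$
\end{proposition}

\begin{proof}
The sum is the probability under $\Pb_{x,y}$ that $Q$ is visited at a positive time, and that the first such visit is at distance less than $t$ from $\pi x$. Let $L\geq C_0$ be a constant to be chosen, and assume $d(\pi x,\pi y)\geq L$. Put $a=\pi x$, and let $\sigma$ be the first time $n$ such that $d(a,\pi X_n)\geq L$.

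\smallskip
\emph{Step 1: $Q$ is visited before $\sigma$ with probability at least some $\kappa>0$.}
By \eqref{visit} and Lemma~\ref{ancona}, the point $a$ is visited with probability at least $2\kappa:=1/(AG(o,o))$. Let $S(z)$ be the total weight of the paths from $x$ that are stopped at time $\sigma$ at the point $z$. The probability of visiting $a$ after $\sigma$ is at most
$$\sum_zS(z)\frac{G(z,a)G(a,y)}{G(x,y)}.$$
We have $G(z,a)\leq AG(z,b)G(b,a)$ with $b=\pi z$. For each $b\in Q$ we also have
$$\sum_zS(z)G(z,b)\leq G(x,b)\leq AG(x,a)G(a,b).$$
With \eqref{super}, the probability above is therefore at most
$$A^2G(o,o)\sum_{b\in Q,\ d(a,b)\geq L}G(a,b)G(b,a).$$
By \eqref{decay}, we can fix $L$ so that this is at most $\kappa$.

\smallskip
\emph{Step 2: the displacement $\Delta=d(a,\pi X_\sigma)$ has a uniform exponential tail.}
Suppose $\Delta\geq L+s$ with $s\geq C_0$, and let the step at time $\sigma$ go from $z$ to $zg$. By \eqref{proj}, $|g|\geq s-C_0$ and $d(a,z)\leq|g|+L$. For a given $g$ there are at most $C^{|g|+1}$ such points $z$. Each is visited at most $G(o,o)$ times on average. By \eqref{step} and the moment assumption,
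$$\Pb_{x,y}(\Delta\geq L+s)\leq\sum_{|g|\geq s-C_0}\mu(g)C^{|g|+1}\leq C'e^{-s}.$$
So there is $\epsilon>0$, independent of $x$ and $y$, with $\Eb[e^{\epsilon\Delta}]\leq1+\kappa$. By Step 1,
\begin{equation}\label{onestage}
\Eb\big[e^{\epsilon\Delta};\ X_n\notin Q\text{ for }0\leq n<\sigma\big]\leq1.
\end{equation}

\emph{Step 3: iteration.}
We may assume $t>L$. Put $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time $n>\sigma_i$ with $d(\pi X_{\sigma_i},\pi X_n)\geq L$. Let $i_*$ be the first index with $d(\pi x,\pi X_{\sigma_{i_*}})\geq t-L$. For $i<i_*$ we have $d(\pi X_{\sigma_i},\pi y)\geq L$. So $\sigma_{i+1}$ exists, and \eqref{onestage} applies to the bridge restarted at $\sigma_i$. Also $i_*$ is finite, since the path is finite. Hence
$$e^{\epsilon d(\pi x,\pi X_{\sigma_i})}\,\mathbf 1\{X_n\notin Q\text{ for }\sigma_1\leq n<\sigma_i\},\qquad i\geq1,$$
stopped at $i_*$, is a nonnegative supermartingale with initial mean at most $2$. The probability of avoiding $Q$ at all times $1\leq n<\sigma_{i_*}$ is therefore at most $2e^{-\epsilon(t-L)}$. Finally, all points visited before $\sigma_{i_*}$ project at distance less than $t$ from $\pi x$.
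\end{proof}

\begin{corollary}\label{massgap}
For $a,b\in Q$ and $y\in\pi^{-1}(o)$,
$$p(a)\leq Ce^{-\epsilon|a|}G(o,a),\qquad H^*(b,y)\leq Ce^{-\epsilon|b|}G(b,o)G(o,y).$$
\end{corollary}

\begin{proof}
Apply Proposition~\ref{hit} to the bridge from $x$ to $a$, with $t=d(\pi x,a)$. The event that the first visit is at $a$ is not counted in the sum. So $H(x,a)\leq Ce^{-\epsilon d(\pi x,a)}G(x,a)$, and $x=o$ gives the first inequality. The same bound for the measure $g\mapsto\mu(g^{-1})$, together with Lemma~\ref{ancona}, gives the second one for $y\notin Q$. The case $y=o$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
For a nonnegative function $h$ defined at least on $Q$, put $Hh(x)=\sum_{a\in Q}H(x,a)h(a)$. Let $y_n\to\xi\in F^{-1}(\alpha)$. Then $\pi y_n\to\infty$ by Lemma~\ref{ancona}. Letting $n\to\infty$ and then $t\to\infty$ in Proposition~\ref{hit}, we obtain
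\begin{equation}\label{balayage}
K_\xi=HK_\xi\quad\text{on }\Gamma.
\end{equation}
So the restriction of $K_\xi$ to $Q$ is $p$-harmonic and determines $\xi$. In particular, a sequence going to infinity in $Q$ converges in $\overline\Gamma_\mu$ if and only if it converges for $p$, and distinct limits remain distinct. This proves the first claim.

Suppose that $K_\xi|_Q$ is minimal for $p$, and let $0\leq h\leq K_\xi$ be $\mu$-harmonic. Optional stopping gives $Hh\leq h$ and $H(K_\xi-h)\leq K_\xi-h$. By \eqref{balayage}, both are equalities. So $h|_Q$ is $p$-harmonic, hence proportional to $K_\xi|_Q$. Then $h=Hh$ is proportional to $K_\xi$.

Conversely, suppose that $K_\xi$ is minimal, and let $0\leq h\leq K_\xi|_Q$ be $p$-harmonic. Then $Hh$ extends $h$, and conditioning on the first step shows that it is $\mu$-harmonic. It is at most $K_\xi$, so it is proportional to $K_\xi$. Thus $K_\xi|_Q$ is minimal, and so it is a point of the Martin boundary of $(Q,p)$. This proves the second claim.

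Finally, let $\pi y_n\to\infty$. By Lemma~\ref{ancona} and \eqref{super}, for each $x$ and all large $n$,
$$C^{-1}K_{\pi y_n}(x)\leq K_{y_n}(x)\leq CK_{\pi y_n}(x),$$
with $C$ independent of $x$. Along any subsequence for which both kernels converge, the limits are comparable harmonic functions. If one of them is minimal, they are equal. The last claim follows by compactness.
\end{proof}

\subsection{Nilpotent parabolic subgroups}
Now let $Q=N$ be torsion-free nilpotent. It is undistorted and has polynomial growth, so \eqref{decay} gives $\sum_{a\in N}G(o,a)<\infty$. This sum equals $\sum_np(N)^n$, so $p(N)<1$. With Corollary~\ref{massgap}, we see that $p$ satisfies \eqref{gap}, and Section~\ref{nil} applies.

\begin{proof}[Proof of Theorem~\ref{twostep}]
The criterion and the value of the limit follow from Proposition~\ref{direction} and Theorem~\ref{general}. The function $x\mapsto\ell(x^{-1})$ is Lipschitz for a left-invariant Carnot--Carath\'eodory metric. By Pansu's differentiability theorem \cite{Pan89}, it has at almost every point a differential of the form $w\mapsto-u\cdot\bar w$. At $x=g^{-1}$ this is \eqref{diff}.
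\end{proof}

\begin{proof}[Proof of Theorem~\ref{nilpotent}]
By \eqref{balayage} and Margulis's theorem, $\nu_\xi$ exists and determines $\xi$. Theorem~\ref{general} identifies the minimal points with $\partial D$. If $N$ is not abelian, Proposition~\ref{nonminimal} and Theorem~\ref{general} give a non-minimal point.

If $N$ is abelian, then $\ell=\|\cdot\|$, and \eqref{diff} holds for every $g\neq0$ with $u=\varphi(g)$. By Theorem~\ref{twostep}, a sequence tending to $\alpha$ converges in $\overline\Gamma_\mu$ if and only if the directions of its projections converge in the unit sphere, and the limit is then minimal. Together with Theorem~\ref{ggpy}, this is the definition of a $Z$-boundary in \cite{DGGP}. The remaining points are minimal by Lemma~\ref{conical}. Finally, a torsion-free nilpotent group is virtually abelian only if it is abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heisenberg}]
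Put $h^*_u(y)=\sum_bH^*(b,y)e^{-u\cdot\bar b}$. By Corollary~\ref{massgap}, \eqref{norm} and equivariance, this series converges uniformly on $\partial D$. So $\Theta(y)$ is well defined. If $|\bar a_n|\to\infty$ and $U(a_n)\to u$, then $y_n\to\xi_u$ by Proposition~\ref{heisN} and Theorem~\ref{general}.

Suppose next that $a_n\to\infty$ and that $(\bar a_n)$ is bounded. We claim that
\begin{equation}\label{claim}
K_{y_n}(w)-\int e^{u\cdot\bar w}\,d\Theta(y_n)(u)\longrightarrow0\qquad(w\in N).
\end{equation}
Passing to subsequences, we may assume that $a_n=c_na$, with $c_n$ central and $a$ fixed. Put $y_n'=a_n^{-1}y_n$ and $\kappa_n(b)=H^*(b,y_n')/G(o,y_n')$. Decomposing paths at their last visit to $N$ gives
\begin{equation}\label{last}
\frac{G(w,y_n)}{G(o,c_n)G(o,y_n')}=\sum_{b\in N}\kappa_n(b)\frac{G(w,c_nab)}{G(o,c_n)}.
\end{equation}
By Corollary~\ref{massgap}, $\kappa_n(b)\leq Ce^{-\epsilon|b|}G(b,o)$. By \eqref{super},
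$$G(w,c_nab)G(b,o)\leq G(o,o)G(w,c_na)\leq C_{w,a}G(o,c_n).$$
So the terms of \eqref{last} are dominated by a multiple of $e^{-\epsilon|b|}$, uniformly in $n$. By \eqref{twosided}, the sum equals
$$\frac1{G(o,y_n')}\int e^{u\cdot\bar w}h^*_u(y_n)\,dm(u)+o(1).$$
For $w=o$, the left-hand side of \eqref{last} is bounded below, again by \eqref{super}. Taking the quotient proves \eqref{claim}.

Points of $F^{-1}(\alpha)$ are determined by their restrictions to $N$. So in this case $y_n\to\xi$ if and only if $\Theta(y_n)\to\nu_\xi$. Such a limit is not minimal. Otherwise $(a_n)$ would converge to it by Theorem~\ref{general}, whereas $(a_n)$ accumulates only at measures $m_x$.

It follows that, along a convergent sequence, $(\bar a_n)$ is either bounded or tends to infinity. In the second case all accumulation points of $U(a_n)$ coincide. This proves the criterion.

Finally, $\Theta(c_ny)=\Theta(y)$ for central $c_n$, so every $\Theta(y)$ represents a point of $F^{-1}(\alpha)$. Since $\Theta(a)=m_{\bar a}$ for $a\in N$, the closure of $\Theta(\Gamma)$ contains the Dirac masses. By the criterion it contains all the other $\nu_\xi$ as well.
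\end{proof}

\section{Dependence on the measure}\label{dep}

Let $\mathsf a,\mathsf b$ be the standard generators of $N=\Heis$.

\begin{proof}[Proof of Theorem~\ref{dependence}]
Let $\Gamma=N*\langle\mathsf s\rangle$, with $\mathsf s$ of infinite order. This group is hyperbolic relative to the conjugates of $N$. Let $\mu_1$ and $\mu_2$ be uniform on
$$S_1=\{\mathsf a^{\pm1},\mathsf b^{\pm1},\mathsf s^{\pm1}\},\qquad S_2=\{\mathsf a^{\pm1},\mathsf b^{\pm1},\mathsf a^{\pm1}\mathsf s^{\pm1}\mathsf a^{\pm1}\},$$
where all signs are independent. We use the word metric of $S_1$. Then $\pi y$ is the initial $N$-syllable of the normal form of $y$, possibly trivial.

\smallskip
\emph{The boundary for $\mu_1$ has no isolated point.}
Let $y_n$ converge to a boundary point $\xi$. One of the two $\mathsf s$-edges at $y_n$ separates $o$ and $y_n$ from a subset $E_n$ of the Cayley graph. Every element of $E_n$ is longer than $y_n$. Fix $x$. For large $n$, all paths from $x$ or from $o$ to $E_n$ go through $y_n$. Hence $K_y(x)=K_{y_n}(x)$ for all $y\in E_n$.

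The set $E_n$ contains a coset of $\langle\mathsf s\rangle$, so it accumulates at two distinct points of the Bowditch boundary. Its closure in $\overline\Gamma_{\mu_1}$ therefore contains a boundary point $\xi_n\neq\xi$. By the previous paragraph, $\xi_n\to\xi$.

\smallskip
\emph{The boundary for $\mu_2$ has an isolated point.}
For $g\in N$, let $B_g=\pi^{-1}(g)\setminus\{g\}$. Each element of $S_2$ contains at most one letter $\mathsf s^{\pm1}$. So a step from $B_g$ ends in $B_g$ or in $N$. The steps from $N$ to $B_g$ go from $g\mathsf a$ or $g\mathsf a^{-1}$ to one of the four points $g\mathsf s^{\pm1}\mathsf a^{\pm1}$, and these eight steps have the same probability.

Thus, for $y\in B_g$, the function $H^*(\cdot,y)$ is a multiple of the indicator function of $\{g\mathsf a,g\mathsf a^{-1}\}$. Hence $\Theta(y)=m'_{\bar g}$, where
$$dm'_x(u)\propto\cosh(u\cdot\bar{\mathsf a})\,e^{-u\cdot x}\,dm(u).$$
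No $m'_x$ equals $m$. Indeed, $D=-D$ because $\mu_2$ is symmetric. If the density were constant, comparing $u$ and $-u$ would give $x=0$. But $\cosh(u\cdot\bar{\mathsf a})$ is not constant on $\partial D$.

Let $\xi_0$ be the point represented by $m$, and let $y_n\in\Gamma$ converge to $\xi_0$. By Theorem~\ref{heisenberg}, the sequence $(\overline{\pi y_n})$ is bounded and $\Theta(y_n)\to m$. The measures $\Theta(y_n)$ take finitely many values, each of the form $m_x$ or $m_x'$. So $\Theta(y_n)=m$ for large $n$, which means that $y_n$ is a central element of $N$.

Consequently, some open neighborhood of $\xi_0$ meets $\Gamma$ only in the center of $N$. The center has $\xi_0$ as its only accumulation point, and $\Gamma$ is dense. So this neighborhood contains no other boundary point.
\end{proof}

For $\mu_2$ and central $c_n\to\infty$, the sequence $c_n\mathsf s$ and its projection $c_n$ converge to the distinct points $m_0'$ and $m$. The last question of \cite[\S5]{DGGP} asks for which parabolic subgroups the Martin kernels of a sequence and of its projection are asymptotic. This fails for the Heisenberg group. By Theorem~\ref{general}, it holds for every parabolic subgroup along sequences converging to a minimal point.

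\begin{proof}[Proof of Corollary~\ref{cornil}]
Let $\varrho$ be the spectral radius of $\lambda$. There is a positive function that is harmonic for $\lambda/\varrho$ \cite[\S7]{Wo}. By Margulis's theorem, there is such a function of the form $e^{u_0\cdot\bar a}$. The measure $p(a)=r\lambda(a)e^{u_0\cdot\bar a}$ has mass $r\varrho<1$, so it satisfies \eqref{gap}. Its Martin kernels differ from those of $r\lambda$ by a fixed character. The first two claims follow from Propositions~\ref{nonminimal}, \ref{direction} and~\ref{heisN}.

For the simple random walk, $D_r=\{\cosh u_1+\cosh u_2\leq2/r\}$. Write $U_r$ and $\varphi_r$ for the associated maps. Suppose that $r$ and $r'$ give the same convergent sequences. By Proposition~\ref{heisN}, sequences with directions $(x,z)$ and $(v,0)$, where $x\neq0$, have the same limit for $r$ exactly when $U_r(x,z)=\varphi_r(v)$. So the normals at $U_r(x,z)$ and $U_{r'}(x,z)$ coincide.

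The points $U_r(x,z)$ and $U_r(x,-z)$ are the ends of a chord orthogonal to $x$, and every chord arises in this way. Hence the chords of $D_r$ and $D_{r'}$ joining the points with normals $(1,0)$ and $(1,1)$ are parallel. In $D_r$ these points are $(A,0)$ and $(B,B)$, where
$$\cosh B=1/r,\qquad\sinh(A/2)=\sqrt2\,\sinh(B/2).$$
So the ratio $\tau=A/B>1$ is the same for $r$ and $r'$. The function $\sinh(\tau B/2)/\sinh(B/2)$ is strictly increasing in $B$. Therefore $B$ is the same for both, and $r=r'$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Anc} A.~Ancona, \emph{Positive harmonic functions and hyperbolicity}, Lecture Notes in Math. 1344, Springer, 1988, 1--23.
\bibitem{Bow} B.~Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012).
\bibitem{BLD} E.~Breuillard and E.~Le Donne, \emph{On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry}, Proc. Natl. Acad. Sci. USA 110 (2013).
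\bibitem{Bus} H.~Busemann, \emph{The isoperimetric problem in the Minkowski plane}, Amer. J. Math. 69 (1947), 863--871.
\bibitem{CI} M.~Campanino and D.~Ioffe, \emph{Ornstein--Zernike theory for the Bernoulli bond percolation on $\Z^d$}, Ann. Probab. 30 (2002).
\bibitem{DM} M.~Duchin and C.~Mooney, \emph{Fine asymptotic geometry in the Heisenberg group}, Indiana Univ. Math. J. 63 (2014).
\bibitem{Dus} M.~Dussaule, \emph{The Martin boundary of a free product of abelian groups}, Ann. Inst. Fourier 70 (2020), 313--373.
\bibitem{DG} M.~Dussaule and I.~Gekhtman, \emph{Stability phenomena for Martin boundaries of relatively hyperbolic groups}, Probab. Theory Related Fields 179 (2021).
\bibitem{DGGP} M.~Dussaule, I.~Gekhtman, V.~Gerasimov and L.~Potyagailo, \emph{The Martin boundary of relatively hyperbolic groups with virtually abelian parabolic subgroups}, Enseign. Math. 66 (2020), 341--382. Numbering as in arXiv:1711.11307 (2017).
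\bibitem{Dyn} E.~B.~Dynkin, \emph{Boundary theory of Markov processes (the discrete case)}, Russian Math. Surveys 24 (1969).
\bibitem{GGPY} I.~Gekhtman, V.~Gerasimov, L.~Potyagailo and W.~Yang, \emph{Martin boundary covers Floyd boundary}, Invent. Math. 223 (2021), 759--809. Numbering as in arXiv:1708.02133.
\bibitem{Ger} V.~Gerasimov, \emph{Floyd maps for relatively hyperbolic groups}, Geom. Funct. Anal. 22 (2012).
\bibitem{Gou} S.~Gou\"ezel, \emph{Martin boundary of random walks with unbounded jumps in hyperbolic groups}, Ann. Probab. 43 (2015), 2374--2404.
\bibitem{HLD} E.~Hakavuori and E.~Le Donne, \emph{Non-minimality of corners in subriemannian geometry}, Invent. Math. 206 (2016).
\bibitem{HM} H.~Hueber and D.~M\"uller, \emph{Asymptotics for some Green kernels on the Heisenberg group and the Martin boundary}, Math. Ann. 283 (1989).
\bibitem{Kar} A.~Karlsson, \emph{Free subgroups of groups with nontrivial Floyd boundary}, Comm. Algebra 31 (2003).
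\bibitem{Mar} G.~A.~Margulis, \emph{Positive harmonic functions on nilpotent groups}, Soviet Math. Dokl. 7 (1966).
\bibitem{NS} P.~Ney and F.~Spitzer, \emph{The Martin boundary for random walk}, Trans. Amer. Math. Soc. 121 (1966).
\bibitem{Osin} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).
\bibitem{Pan83} P.~Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems 3 (1983).
\bibitem{Pan89} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989).
\bibitem{PW} M.~Picardello and W.~Woess, \emph{Examples of stable Martin boundaries of Markov chains}, in Potential Theory (Nagoya, 1990), de Gruyter, 1992.
\bibitem{Sis} A.~Sisto, \emph{Projections and relative hyperbolicity}, Enseign. Math. 59 (2013); arXiv:1010.4552.
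\bibitem{Wo86} W.~Woess, \emph{A description of the Martin boundary for nearest neighbour random walks on free products}, Lecture Notes in Math. 1210, Springer, 1986.
\bibitem{Wo} W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.
\end{thebibliography}

\end{document}
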